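\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
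\newcommand{\Aut}{\underline{\operatorname{Aut}}}

\title{Tannakian formalism over rings with non-linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Kamensky's Tannakian formalism from formal monoids acting on a
field to all equaliser-preserving comonads on the algebras over an arbitrary
ring. For flat plethories, we give an internal criterion for the existence
of a fibre functor compatible with the operators. For \(p\)-derivations and
\(\Lambda\)-structures, a growth condition suffices. In particular, flat
affine \(\delta\)-groups over the Witt vectors of an algebraically closed
field correspond bijectively to pre-Tannakian categories of moderate growth
with a lift of Frobenius.
\end{abstract}
\maketitle

\section*{Introduction}
To recover a group with operators from its representations, one must record
how the operators act on the category. Kamensky
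\cite[Theorem~3.2.9]{Kam} did this for a quasi-separable formal monoid acting
on a field. He showed that a tensor category with such operators, together
with a fibre functor respecting them, is the category of representations of
a unique group. Ovchinnikov \cite{Ovc} had treated one derivation, including
a criterion for the existence of a fibre functor. Gillet, Gorchinskiy and
Ovchinnikov \cite{GGO} allow Lie rings of derivations and groupoids, and
Ovchinnikov and Wibmer \cite{OW} study semigroups of endomorphisms.

In these duality theorems the base is a field and the operators are
additive. This excludes the \(p\)-derivations of Buium \cite{Bui} and the
\(\Lambda\)-structures of Borger \cite{Bor}. Kamensky asks in
\cite[\S4.6]{Kam} for a formalism covering general monads on schemes, and
these two examples in particular. We know of no answer in the literature. We
give one, and we also remove the assumption that a fibre functor is given.

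First, the duality holds for every equaliser-preserving comonad \(W\) on the
algebras over any ring, and for groupoids as well as groups
(Theorem~\ref{thm:main}(1)). The point is to let the operators act on the
\emph{algebras} of the category, where additivity plays no role. The proof
is then a reduction to the classical case, as in \cite{Kam}.

Second, when \(W\) is a flat plethory, an exact faithful fibre functor
respecting the operators exists precisely when two families of maps are
locally surjective (Theorem~\ref{thm:main}(2)). Formal monoids, with no
separability condition, and both kinds of Witt vectors give flat plethories.
The statement is false without flatness (Example~\ref{ex:nonflat}).

Third, in the two arithmetic cases, the operators can be described by tensor
endofunctors that lift Frobenius, and nothing about fibre functors or local
triviality has to be assumed. A pre-Tannakian category with such
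endofunctors comes from a \(\delta\)-groupoid, or a \(\Lambda\)-groupoid, if
and only if it has moderate growth. Over the Witt vectors of an
algebraically closed field, it then comes from a unique \(\delta\)-group
(Theorem~\ref{thm:arith}). All primes are allowed, and supergroups do not
occur. The growth condition cannot be dropped (Example~\ref{ex:delannoy}).

The last result rests on the theorem of Coulembier, Etingof and Ostrik
\cite{CEO}, which deals with the special fibre. Our work lies in lifting the
fibre functor, together with the operators, to characteristic \(0\). At
\(p=2\) there is an obstruction, which the lift of Frobenius removes. We
borrow several other ideas. Algebras that trivialise all objects and split
all epimorphisms come from Deligne \cite[\S7]{Del}. For
\(\delta\)-structures as a source of canonical lifts see \cite{BG}, and for
Frobenius lifts on stacks see \cite{Dri}. Duality over rings without
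operators is developed in \cite{Sch,DH}.

\subsection*{Remarks on notation}
Rings and algebras are commutative, and \(k\) is the base ring. We write
\(\Gamma=\Hom(\one,-)\), and \(\Alg(\cC)\) for the category of algebras in
\(\cC\). The symmetric power \(\Sym^nX\) and the divided power \(D^nX\) are
the coinvariants and the invariants of the symmetric group on \(X^{\ot n}\).
We chase diagrams in abelian categories using elements.

\section{Algebras in Tensor Categories}
This section recalls standard material (compare \cite{Del,Sch}) in the form
we need.

\subsection{Fibre algebras}
\begin{defn}
A \emph{tensor category} over \(k\) is a \(k\)-linear symmetric monoidal
Grothendieck abelian category, in which \(\ot\) preserves colimits in each
variable. \emph{Tensor functors} are strong symmetric monoidal and preserve
colimits. The category has \emph{enough duals} if \(\one\) is finitely
presented and the dualisable objects generate.

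An algebra \(A\), with \(B=\Gamma A\), is a \emph{fibre algebra} if
\(A\ot_B-\) is an equivalence from \(B\)-modules to \(A\)-modules. We then
call \(\w_A=\Gamma(A\ot-)\) a \emph{fibre functor over \(B\)}.
\end{defn}

A rigid abelian category over a field is included by passing to ind-objects.
The tensor functor \(\w_A\) is exact and faithful precisely when \(A\) is
faithfully flat. The functor \(\Gamma\) identifies \(A\)-algebras \(A'\)
with \(B\)-algebras \(B'\). Each such \(A'\) is again a fibre algebra, and
\(\w_{A'}=B'\ot_B\w_A\).

When there are enough duals, a morphism between tensor functors can be given
on the dualisable objects alone, and it is automatically invertible.

\begin{lemma}\label{lem:fibre}
Assume that \(\cC\) has enough duals.
\begin{enumerate}
\item Every \(k\)-linear tensor functor \(\w:\cC\to\Mod_B\) is a fibre
functor. Its right adjoint \(\w_*\) is exact, and its algebra is \(\w_*B\).
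Maps \(A\to A'\) of fibre algebras correspond to maps \(B\to B'\) together
with tensor isomorphisms \(B'\ot_B\w\cong\w'\).
\item An algebra \(A\) is a fibre algebra if and only if, for every
dualisable \(X\), the module \(A\ot X\) is a summand of some \(A^n\), and
every epimorphism \(X\to\one\) splits after tensoring with \(A\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor \(\w\) sends the dualisable generators to finitely generated
projective modules. Hence \(\w_*\) preserves filtered colimits and
epimorphisms, and so all colimits. It is conservative, since \(\Gamma\w_*\)
is the identity. The map \(\w_*B\ot X\to\w_*\w X\) is invertible for
dualisable \(X\), and therefore for all \(X\). Beck's theorem now identifies
\(B\)-modules with \(\w_*B\)-modules. The last assertion follows from the
uniqueness of adjoints.

(2) The conditions are clearly necessary. The first implies that \(A\) is a
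finitely presented generator of the category of \(A\)-modules. Let
\(M\to M'\) be an epimorphism of \(A\)-modules and let \(x\in\Gamma M'\).
There is a dualisable \(X\) mapping to \(M\times_{M'}\one\) such that
\(X\to\one\) is epic. A section over \(A\) gives a lift
\(\one\to A\ot X\to M\) of \(x\). Thus \(A\) is also projective, and
\(\Gamma\) is an equivalence.
\end{proof}

\subsection{Descent}\label{ssc:descent}
By a \emph{groupoid} \(\cG=(B,H)\) we mean an affine groupoid scheme over
\(k\) whose ring of arrows \(H\) is flat over its ring of objects \(B\).
When \(B=k\) it is a flat affine group. The category \(\Rep_\cG\) of all
\(H\)-comodules is a tensor category. Its forgetful functor is the fibre
functor of the faithfully flat fibre algebra \(H\).

Conversely, let \(A\) be a faithfully flat fibre algebra in a tensor
category \(\cC\), and put \(B=\Gamma A\) and \(H=\Gamma(A\ot A)\). Then
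\(\Gamma(A^{\ot3})=H\ot_BH\), and the cosimplicial structure makes \((B,H)\)
a groupoid, denoted \(\Aut^\ot(\w_A)\). Faithfully flat descent along
\(\one\to A\) says that \(\w_A\) is an equivalence from \(\cC\) to the
representations of this groupoid.

\section{Rings with Operators}
\subsection{Comonads}
\begin{defn}
A \emph{system of operators} over \(k\) is a comonad \(W\) on \(k\)-algebras
that preserves equalisers. Its coalgebras are called \emph{\(W\)-rings}. It
is a \emph{plethory} if \(W=\Hom(P,-)\) for a \(k\)-algebra \(P\), or
equivalently if \(W\) has a left adjoint \cite{BW}.
\end{defn}

\subsubsection{}\label{pt:comonad}
We recall three facts about a comonad \(T\) that preserves equalisers. The
forgetful functor from coalgebras creates colimits and equalisers. If \(T\)
has a left adjoint \(L\), then \(LA\) underlies the free coalgebra on \(A\).
If \(A\) is a coalgebra, then \(T\) induces a comonad on objects \(A'\) under
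\(A\), through \(A\to TA\to TA'\), and its coalgebras are the
\(T\)-coalgebras under \(A\).

In particular, a plethory \(W_0=\Hom(P_0,-)\) over \(k_0\) induces a plethory
\(W\) over any \(W_0\)-ring \(k\), represented by \(k\ot_{k_0}P_0\). We call
\(W\) \emph{flat} if it arises in this way with \(k_0\) Noetherian and
\(P_0\) flat over \(k_0\). There is no condition on \(k\). Every plethory
over a field is flat.

\begin{example}\label{ex:monoid}
A formal monoid over a Noetherian ring \(k_0\) is given by a pro-system
\((E_{0,i})\) of finite flat algebras with a comultiplication. Its actions
on affine schemes are the coalgebras of \(W_0(S)=\varprojlim E_{0,i}\ot S\).
This is a flat plethory, with \(P_0=\Sym(\varinjlim E_{0,i}^\vee)\).
\end{example}

\begin{example}\label{ex:witt}
The \(p\)-typical Witt vectors \(\WW_p\) and the big Witt vectors \(\WW\) are
plethories over \(\ZZ\) represented by polynomial rings. Their coalgebras
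are the \(\delta\)-rings and the \(\Lambda\)-rings. Torsion-free
\(\delta\)-rings are the same as torsion-free rings with an endomorphism
\(\psi_p\) that lifts Frobenius \cite{Joy}. Torsion-free \(\Lambda\)-rings
are the same as torsion-free rings with commuting lifts \(\psi_p\) for all
primes \(p\) \cite{Wil}.
\end{example}

\begin{lemma}\label{lem:units}
Let \(W\) be a flat plethory, \(Q\) a \(k\)-algebra and \(d\in W(Q)\). There
is a universal \(Q\)-algebra \(Q'\) such that \(d\) becomes a unit in
\(W(Q')\), and it is flat over \(Q\).
\end{lemma}
\begin{proof}
Take for \(Q'\) the ring of the closed subscheme \(\{e:de=1\}\) of \(W_Q\).
Let \(\mathfrak q'\) be a prime of \(Q'\), with residue field \(\kappa\), and
let \(S\) be the localisation of \(Q\) at the prime below it.

The multiplicative monoid of \(W_0\) acts on \(P_0\) by translation. By
\cite[\S1.5]{Ser}, \(P_0\) is the directed union of subrepresentations \(N\)
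finitely generated over \(k_0\). The element \(d\) acts invertibly on
\(N\ot\kappa\). By Nakayama's lemma it acts surjectively on the finitely
generated module \(N\ot S\), and hence bijectively. So multiplication by
\(d\) is an automorphism of the scheme \(W_S\), and \(d\) is a unit of
\(W(S)\). Therefore \(Q'\ot_QS=S\), and \(Q'_{\mathfrak q'}\) is flat over
\(Q\).
\end{proof}

\subsection{Prolongations}
\begin{defn}\label{def:wstructure}
A \emph{\(W\)-tensor category} is a tensor category \(\cC\) with an
equaliser-preserving comonad \(\tW\) on \(\Alg(\cC)\), and a natural
isomorphism \(\Gamma\tW\cong W\Gamma\) compatible with the counits and the
comultiplications. Equivalences are required to respect both pieces of data.

The coalgebras of \(\tW\) are called \emph{\(W\)-algebras}; the functor
\(\Gamma\) takes them to \(W\)-rings. A \emph{\(W\)-fibre functor} is a
fibre functor \(\w_A\) with a \(W\)-algebra structure on \(A\).
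\end{defn}

The \emph{prolongation} of an object \(X\) is the functor
\[
 \tau X(C)=\Gamma(\tW C\ot X),\qquad C\in\Alg(\cC),
\]
whose value at \(C\) is a \(W(\Gamma C)\)-module. Suppose that \(\w_A\) is a
\(W\)-fibre functor over \(B\) and that \(C\) is an \(A\)-algebra. Then
\(\tW C\) is an \(A\)-algebra too, and so
\begin{equation}\label{eq:tau}
 \tau X(C)=W(\Gamma C)\ot_B\w_AX.
\end{equation}

\begin{defn}\label{def:admissible}
A \(W\)-tensor category with enough duals is \emph{admissible} if \(\tW\)
has a left adjoint and, for dualisable \(X\) and \(Y\), the following maps
are locally surjective:
\begin{enumerate}
\item the product \(\tau X\ot\tau Y\to\tau(X\ot Y)\);
\item the map \(\tau X\to\tau Y\) induced by any epimorphism \(X\to Y\).
\end{enumerate}
This means that each element of the target over \(C\) lifts over
\(C\ot C'\), for some faithfully flat algebra \(C'\).
\end{defn}

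These conditions take the place of the requirement in \cite{Kam} that
\(\tau\) be an exact tensor functor.

\begin{example}\label{ex:kam}
Let a formal monoid act on a field \(k\), and put \(E_i=E_{0,i}\ot k\). The
structure of \cite[3.2.4, 3.2.5]{Kam} on a rigid category consists of a
system of exact tensor functors \(\tau_i^\vee\) into its flat
\(E_i\)-modules, a unit isomorphism \(a\) and a composition isomorphism
\(b\). Call it \emph{coherent} if \(a\) and \(b\) satisfy the unit and
associativity identities. This is automatic when there is a fibre functor in
the sense of \cite{Kam}, because that functor is faithful.

For an ind-object \(C\), define the ind-object \(\tW C\) by the left exact
functor
\begin{equation}\label{eq:kam}
 \Gamma(\tW C\ot X)=\varprojlim_i\Gamma(C\ot\tau_i^\vee X).
\end{equation}
The tensor structure of \(\tau^\vee\) makes \(\tW\) lax symmetric monoidal,
so it acts on algebras, and it preserves limits. In the coherent case, \(a\)
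and \(b\) make it a comonad. Taking \(X=\one\) gives
\(\Gamma\tW=W\Gamma\).

A fibre functor \(\w_A\) in the sense of \cite{Kam} comes with monoidal maps
\(\w_AX\to\w_A\tau_i^\vee X\). By \eqref{eq:kam}, these amount to an algebra
map \(A\to\tW A\), and the two diagrams required in \cite{Kam} are the
coalgebra axioms. So Kamensky's hypotheses are a special case of
Definition~\ref{def:wstructure}.
\end{example}

\section{Tannakian Categories}
We fix a system of operators \(W\) over an arbitrary ring \(k\).

\subsection{Groupoids with operators}
A \emph{\(W\)-groupoid} is a groupoid \(\cG=(B,H)\) in which \(B\) and \(H\)
are \(W\)-rings and all structure maps are \(W\)-maps. Let \(\cE\) be the
category of algebras \(R\) in \(\Rep_\cG\), equipped with a \(W\)-ring
structure for which \(B\to R\) and the coaction \(R\to H\ot_BR\) are
\(W\)-maps.

\begin{prop}\label{prp:rep}
The category \(\Rep_\cG\) is a \(W\)-tensor category whose category of
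\(W\)-algebras is \(\cE\), and the forgetful functor is a \(W\)-fibre
functor. If \(W\) is a plethory, then \(\tW\) has a left adjoint.
\end{prop}
\begin{proof}
Let \(U:\cE\to\Alg(\Rep_\cG)\) forget the operators. It is conservative. It
creates equalisers, since \(H\) is flat and \(W\) preserves equalisers. For
a \(B\)-algebra \(S\) and \(R\in\cE\), we have
\[
 \Hom_\cE(R,H\ot_BWS)=\Hom_B(R,S)=\Hom(UR,H\ot_BS).
\]
Every algebra in \(\Rep_\cG\) is the equaliser of two maps between algebras
of the form \(H\ot_BS\). Hence \(U\) has a right adjoint \(V\). The comonad
\(\tW=UV\) preserves equalisers, and by Beck's theorem its category of
coalgebras is \(\cE\).

For \(R\in\cE\), the ring \(\Gamma R\) is an equaliser of \(W\)-maps, and so
a \(W\)-ring. This gives a right adjoint to the functor
\(S\mapsto B\ot_kS\) from \(W\)-rings to \(\cE\). Thus, for a \(W\)-ring
\(S\),
\[
 \Hom_W(S,\Gamma VC)=\Hom(B\ot_kS,C)=\Hom_k(S,\Gamma C).
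\]
So \(\Gamma VC\) is the cofree \(W\)-ring \(W\Gamma C\), compatibly with the
counits. The comultiplications agree as well, since both are \(W\)-maps
\(W\Gamma C\to WW\Gamma C\) splitting the counit of the cofree ring on
\(W\Gamma C\). The fibre algebra \(H\) belongs to \(\cE\).

Finally, let \(W\) be a plethory and \(R\) an algebra in \(\Rep_\cG\). Let
\(R'\) be the free \(W\)-ring under \(B\) on the \(B\)-algebra \(R\). The map
\(R\to H\ot_BR'\) extends uniquely to a \(W\)-map \(R'\to H\ot_BR'\), which
is a coaction by uniqueness. The functor \(R\mapsto R'\) is left adjoint to
\(U\), and hence \(UV\) has a left adjoint.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let \(\cC\) be a \(W\)-tensor category over \(k\).
\begin{enumerate}
\item Let \(\w\) be an exact faithful \(W\)-fibre functor over \(B\). Then
\(\cG=\Aut^\ot(\w)\) is naturally a \(W\)-groupoid (a \(W\)-group if
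\(B=k\)), and \(\w:\cC\to\Rep_\cG\) is an equivalence of \(W\)-tensor
categories. Every \(W\)-groupoid is recovered in this way from its
representations and their forgetful functor.
\item Assume that \(W\) is a flat plethory and that \(\cC\) has enough
duals. Then \(\cC\) has an exact faithful \(W\)-fibre functor, over some
\(W\)-ring, if and only if it is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let \(\w=\w_A\). Tensor products of algebras are coproducts, so by
\ref{pt:comonad} the powers \(A^{\ot n}\) are \(W\)-algebras and the natural
maps between them are \(W\)-maps. Applying \(\Gamma\), we see that \(\cG\)
is a \(W\)-groupoid. By \S\ref{ssc:descent}, \(\w\) is a tensor equivalence.

The comonad \(\tW\) is determined by the forgetful functor from
\(W\)-algebras. The isomorphism \(\Gamma\tW C\to W\Gamma C\) is the unique
\(W\)-map over \(\Gamma C\). It is therefore enough to identify the
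\(W\)-algebras of \(\cC\) with \(\cE\), compatibly with the underlying
algebras and with the \(W\)-rings of invariants.

By \ref{pt:comonad} and the isomorphism \(\Gamma\tW\cong W\Gamma\), the
functor \(\Gamma\) identifies \(W\)-algebras under \(A\) with \(W\)-rings
under \(B\). Let \(C\) be an algebra in \(\cC\), and consider the equaliser
\begin{equation}\label{eq:equaliser}
 C\to A\ot C\rightrightarrows A\ot A\ot C.
\end{equation}
One of the parallel arrows identifies the last term with
\((A\ot A)\ot_A(A\ot C)\), and the other then gives the coaction on
\(\w C\). So making \(\w C\) an object of \(\cE\) amounts to giving a
\(W\)-algebra structure on \(A\ot C\), under \(A\), for which both arrows
are \(W\)-maps.

A \(W\)-algebra structure on \(C\) gives such a structure. Conversely, such
a structure induces one on the equaliser \(C\). It is the coproduct of the
structures on \(A\) and \(C\), since both map to \(A\ot C\) by \(W\)-maps.
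The two constructions are functorial and mutually inverse. Applying
\(\Gamma\) to \eqref{eq:equaliser} shows that the \(W\)-rings of invariants
agree.

If \(\cC\) is the category of representations of \((B,H)\), then \(A=H\),
and the usual isomorphism \(\Gamma(H\ot_BH)\cong H\) is built from structure
maps. It is thus a \(W\)-map, which proves the last assertion.

\smallskip
(2) If the functor exists, then \(\cC\) is admissible by (1),
Proposition~\ref{prp:rep} and \eqref{eq:tau}.

Assume that \(\cC\) is admissible. For each dualisable \(X\), the
coevaluation is an element of \(\tau(X\ot X^\vee)(\one)\). Choose a
faithfully flat algebra over which it lifts to \(\tau X\ot\tau X^\vee\). For
each epimorphism \(q:X\to\one\), choose one over which
\(1\in\tau\one(\one)\) lifts to \(\tau X\). The tensor product \(C\) of all
these algebras is faithfully flat.

A lift of the coevaluation with \(n_X\) terms exhibits \(\tW C\ot X\) as a
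summand of \((\tW C)^{n_X}\). So \(\tW C\) is a fibre algebra, by
Lemma~\ref{lem:fibre}(2). Through the counit \(\tW C\to C\), so is \(C\).
Put \(S=\Gamma C\), and let \(\eta\) be the fibre functor of \(\tW C\),
which is defined over \(WS\).

A \emph{framing} over an algebra \(A'\) consists of the following data, for
all dualisable \(X\) and all epimorphisms \(q:X\to\one\):
\begin{itemize}
\item \(A'\)-linear maps \(s_X:A'^{\,n_X}\to A'\ot X\) and
\(t_X:A'\ot X\to A'^{\,n_X}\) such that \(s_Xt_X\) is invertible;
\item a section of \(A'\ot q\).
\end{itemize}
The functor \(A'\mapsto\Gamma(A'\ot X)\) is represented by \(\Sym(X^\vee)\).
Adjoining the data and the inverses, and imposing the equations, we obtain
an algebra \(A_0\) that represents framings. It is a fibre algebra by
Lemma~\ref{lem:fibre}(2). Let \(L\) be the left adjoint of \(\tW\). Then
\(A=LA_0\) is a \(W\)-algebra and an \(A_0\)-algebra, so it defines a
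\(W\)-fibre functor.

It remains to prove that \(A\) is faithfully flat, or equivalently that
\(\Gamma(C\ot A)\) is faithfully flat over \(S\). If the \(S\)-algebra \(S'\)
corresponds to the \(C\)-algebra \(C'\), then
\[
 \Hom_S(\Gamma(C\ot A),S')=\Hom(A,C')=\Hom(A_0,\tW C').
\]
This is the set of framings of \(WS'\ot_{WS}\eta\). So the spectrum of
\(\Gamma(C\ot A)\) is a product over \(S\), with one factor for each \(X\)
and one for each \(q\). Every factor has an \(S\)-point, so it suffices to
show that the factors are flat.

For a finitely generated projective \(WS\)-module \(M\), the functor
\(\underline M:S'\mapsto WS'\ot_{WS}M\) is a retract of a finite power of
\(W_S\). It is therefore a flat affine \(S\)-scheme. The factor of \(q\) is
isomorphic to \(\underline M\) with \(M=\ker\eta(q)\). The factor of \(X\) is
the locus where \(\det(s_Xt_X)\) is a unit in \(\underline M\), with
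\(M=\eta(X\oplus X^\vee)^{n_X}\). It is flat by Lemma~\ref{lem:units}.
\end{proof}

\begin{remark}
Let \(W\) be a plethory and let \(B=k\) be a field. A finite-dimensional
representation \(V\) of a \(W\)-group \(G\) gives, by adjunction, a
\(W\)-map from \(G\) to the prolongation \(S\mapsto GL(V)(WS)\). The group
\(G\) is the limit of the images of these maps, so it is pro-linear, as in
\cite{Kam}.
\end{remark}

In Kamensky's own setting, an ordinary fibre functor is enough.

\begin{cor}
Consider a coherent structure as in Example~\ref{ex:kam}. If the underlying
category is Tannakian, then there is an exact faithful \(W\)-fibre functor,
and so the category comes from a \(W\)-groupoid.
\end{cor}
\begin{proof}
Let \(\eta=\w_C\) be a fibre functor over a field \(k'\). Each
\(\eta\tau_i^\vee\) is a fibre functor over the Artinian ring
\(E_i\ot_kk'\), so \(\eta\tau_i^\vee X\) is free of rank \(\dim\eta X\). The
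compatible systems of bases, for all \(i\) and \(X\), form a cofiltered
limit of non-empty affine \(k'\)-schemes. After enlarging \(k'\), such a
system exists. The functor \eqref{eq:kam} is then strong monoidal. It is
exact, being a cofiltered limit of exact functors to finite-dimensional
spaces. By Lemma~\ref{lem:fibre}(2), the cofree \(W\)-algebra \(\tW C\) is a
fibre algebra. It is non-zero, and hence faithfully flat.
\end{proof}

\begin{example}\label{ex:nonflat}
Theorem~\ref{thm:main}(2) fails for plethories that are not flat. Let
\(k=\ZZ/4\) and \(W(S)=\{(a,b)\in S^2:2a=2b\}\). The \(W\)-rings are the
algebras with an involution \(\sigma\) such that \(2\sigma=2\).

Let \(\cC\) be the category of \(\ZZ\)-graded modules. Define \(\tW C\) by
the same formula, with \(\sigma(a,b)=(b,(-1)^na)\) in degree \(n\). This is
the cofree functor for graded algebras with an automorphism satisfying
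\(2\sigma=2\) and \(\sigma^2=(-1)^n\) in degree \(n\). It preserves limits
and filtered colimits, so it has a left adjoint. If \(C\) contains a unit
\(t\) of degree \(1\), then \(\tW C\) contains the unit \((t,t)\) and is a
fibre algebra. Hence \(\cC\) is admissible.

In a flat \(W\)-algebra, however, \(2(\sigma a-a)=0\) gives
\(\sigma a=a+2b\) for some \(b\), and so \(\sigma^2a=a+4b=a\). The odd part
is thus flat and killed by \(2\), so it vanishes. No such algebra defines a
faithful fibre functor.
\end{example}

\section{Arithmetic Operators}
We treat two cases together:
\begin{itemize}
\item[(\(\delta\))] \(k=\WW_p(K)\) for a perfect field \(K\) of
characteristic \(p\), \(W=\WW_p\) and \(\Sigma=\{p\}\);
\item[(\(\Lambda\))] \(k=\ZZ\), \(W=\WW\) and \(\Sigma\) is the set of all
primes.
\end{itemize}
The multiplicative monoid \(\langle\Sigma\rangle\) acts on every \(W\)-ring
by endomorphisms \(\psi_n\). An object is \emph{torsion-free} if each
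\(p\in\Sigma\) acts on it by a monomorphism.

\subsection{Frobenius structures}
\begin{defn}
A tensor category \(\cC\) over \(k\) with enough duals is
\emph{pre-Tannakian} if:
\begin{enumerate}
\item dualisable objects are Noetherian, and the \(\Hom\) modules between
Noetherian objects are finitely generated over \(k\);
\item the unit \(\one\) is torsion-free;
\item for \(p\in\Sigma\), the category \(\cC_p\) of Noetherian objects killed
by \(p\) is rigid, and \(\End(\one/p)=k/p\).
\end{enumerate}
It has \emph{moderate growth} if, for each dualisable \(X\), the rank of
\(\End(X^{\ot n})\) over \(k\) is bounded by an exponential function of
\(n\).
\end{defn}

Dualisable objects are flat, and hence torsion-free. Each \(\cC_p\) is
pre-Tannakian over the field \(k/p\) in the usual sense. In particular, its
unit is simple, and a fibre functor over a non-zero \(k/p\)-algebra is exact
and faithful on it \cite[2.10]{Del}. If \(G\) is a flat affine group over
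\(k\), then \(\Rep_G\) is pre-Tannakian by \cite[\S\S1.5, 2.2]{Ser}.

\begin{defn}
A \emph{Frobenius structure} on a pre-Tannakian category \(\cC\) consists
of:
\begin{enumerate}
\item an action of \(\langle\Sigma\rangle\) on \(\cC\), with the usual
coherence isomorphisms, by exact \(\psi_n\)-semilinear tensor functors
\(\Phi_n\);
\item for each \(p\in\Sigma\), a monoidal natural epimorphism
\(\gamma:D^p\to\Phi_p\) of functors on \(\cC_p\).
\end{enumerate}
For \(m\) prime to \(p\), we require that \(\Phi_m(\gamma_N)\) correspond to
\(\gamma_{\Phi_mN}\) under \(\Phi_m\Phi_p\cong\Phi_p\Phi_m\).
\end{defn}

In case (\(\delta\)), this is simply one functor \(\Phi_p\) and one map
\(\gamma\). For a \(W\)-groupoid, we take \(\Phi_n\) to be the pullback
along \(\psi_n\), and \(\gamma\) to be the standard map
\(v^{\ot p}\mapsto1\ot v\) onto the Frobenius twist.

\begin{theorem}\label{thm:arith}
\leavevmode
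\begin{enumerate}
\item A pre-Tannakian category with a Frobenius structure is equivalent,
with that structure, to \(\Rep_\cG\) for a \(W\)-groupoid \(\cG\) if and only
if it has moderate growth.
\item In case \textup{(\(\delta\))} with \(K\) algebraically closed,
\(G\mapsto\Rep_G\) is a bijection from the isomorphism classes of flat affine
\(\delta\)-groups over \(k\) to the equivalence classes of pre-Tannakian
categories of moderate growth with a Frobenius structure.
\end{enumerate}
\end{theorem}

Until the proof of the theorem, \(\cC\) is pre-Tannakian of moderate growth
and has a Frobenius structure. We fix \(p\in\Sigma\), write
\(\Phi=\Phi_p\), and let \(\bar K\) be an algebraic closure of \(k/p\).

\subsection{The special fibre}
We use the following results about a pre-Tannakian category \(\cD\) over
\(\bar K\). Here moderate growth refers to the lengths of tensor powers.
\begin{enumerate}
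\item[(a)] An object \(X\) has moderate growth if
\(\bar K[S_n]\to\End(X^{\ot n})\) fails to be injective for some \(n\)
\cite[Proposition~4.7]{CEO}.
\item[(b)] The category \(\cD\) is Frobenius exact if and only if
\(D^p(q)\ne0\) for every non-zero \(q:N\to\one\). This is the dual form of
\cite[Theorem~C]{Cou}.
\item[(c)] If \(\cD\) is Frobenius exact of moderate growth, it has an exact
symmetric monoidal functor to the Verlinde category \(\mathrm{Ver}_p\)
\cite[Theorem~1.1]{CEO}.
\item[(d)] The category \(\mathrm{Ver}_p\) is semisimple, and \(D^pY=0\) for
its simple objects \(Y\not\cong\one\) \cite[\S1.4]{Cou}.
\end{enumerate}
The next lemma is a variant of \cite[Theorem~1.2]{CEO}.

\begin{lemma}\label{lem:special}
The category \(\cC_p\) has a fibre functor over \(\bar K\).
\end{lemma}
\begin{proof}
Since \(k/p\) is perfect, extending scalars in \(\cC_p\) gives a
pre-Tannakian category \(\cD\) over \(\bar K\) \cite[\S5]{Del2}. Each of its
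objects is a quotient of \((X/p)_{\bar K}\) for a dualisable \(X\in\cC\).
For large \(n\), the map \(k[S_n]\to\End(X^{\ot n})\) has a kernel, by
comparison of ranks. Its target is torsion-free, so the kernel contains an
element that is non-zero modulo \(p\). By (a), \(\cD\) has moderate growth.

For non-zero \(q:N\to\one\) in \(\cC_p\), the map
\(D^p(q)=\Phi(q)\gamma_N\) is epic. To check (b) in \(\cD\), we may assume
that the source of \(q\) is \(N_{\bar K}\), with \(N\in\cC_p\). Write
\(q=\sum a_iq_i\), where the \(q_i\) form a basis of \(\Hom(N,\one)\) and
\(a_1\ne0\). On \(\bigcap_{i>1}\ker q_i\), the map \(q_1\) is non-zero and
\(q=a_1q_1\). Hence \(D^p(q)\ne0\). By (c), there is a functor
\(\mathcal F:\cD\to\mathrm{Ver}_p\).

For \(0<i<p\), consider the transfer map
\[
 D^iN\ot D^{p-i}N\subset D^p(N\oplus N)\to D^pN.
\]
The summand on the left is killed by \(D^p\) of both projections. As
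\(\Phi\) is additive, it is killed by \(\gamma_{N\oplus N}\), and so
\(\gamma_N\) kills the transfer. Modulo transfers, \(D^p(\mathcal FN)\) is a
quotient of \(\bigoplus D^pY\), where \(\mathcal FN=\bigoplus Y\) is a
decomposition into simple objects. By (d), its quotient \(\mathcal F\Phi N\)
is a sum of copies of \(\one\). Thus \(\mathcal F\Phi\) takes values in
vector spaces. Twisting it by the inverse of the Frobenius of \(\bar K\)
makes it linear.
\end{proof}

We denote this functor by \(\bar\w\). Extending it to ind-objects and
composing with \(N\mapsto N/p\), we view it as a fibre functor of \(\cC\).

\subsubsection{}\label{pt:f}
Let \(\eta\) be a fibre functor of \(\cC\) over a ring of characteristic
\(p\), with Frobenius \(F\). It factors through reduction modulo \(p\), and
commutes with \(D^p\) on \(\cC_p\). Define
\[
 f_\eta:\eta N\to\eta\Phi N,\qquad v\mapsto\eta(\gamma_N)(v^{\ot p}).
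\]
This map is natural in \(N\) and both functors preserve finite products, so
it is additive. It is also \(F\)-semilinear and monoidal. It therefore
induces a tensor isomorphism
\begin{equation}\label{eq:f}
 F^*\eta\cong\eta\Phi,
\end{equation}
compatible with base change and with isomorphisms of fibre functors. Under
it, \(\eta(\gamma)\) is the standard map \(D^pV\to F^*V\), since the two
agree on the elements \(v^{\ot p}\) after every base change. In particular,
\(\Phi\) is faithful on \(\cC_p\).

\subsection{Symmetric powers}
\begin{prop}\label{prp:sym}
For dualisable \(X\) and all \(n\), the object \(\Sym^nX\) has no
\(p\)-torsion.
\end{prop}
\begin{proof}
We start with \(n=2\). Let \(c\) be the symmetry of \(X\ot X\). The kernel of
\(1+c:\Sym^2X\to X\ot X\) is killed by \(2\), which settles the case of odd
\(p\).

Let \(p=2\). By \ref{pt:f}, the kernel of \(\gamma\) on \(D^2(X/2)\) is the
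image of \(1+c\). Let \(Z_X\subset X\ot X\) be the preimage of \(D^2(X/2)\),
and let \(h_X=(1-c)/2:Z_X\to Z_X\). This map kills \((1+c)v\) and sends
\(2v\) to \((1-c)v\). It therefore induces an endomorphism \(\beta_X\) of
\(\Phi(X/2)\), natural in the dualisable object \(X\). On \(Z_X\ot Z_Y\) we
have \(h_{X\ot Y}=h_X\ot1+c\ot h_Y\), as one sees after multiplying by \(2\).
Hence
\begin{equation}\label{eq:derivation}
 \beta_{X\ot Y}=\beta_X\ot1+1\ot\beta_Y.
\end{equation}

We claim that \(\beta_{\Phi X}=0\). Cover the fibre product of \(Z_X\) and
\(\Phi X\) over \(\Phi(X/2)\) by a dualisable object \(Z\). This gives
\(a:Z\to X\ot X\) and an epimorphism \(b:Z\to\Phi X\) with \(\gamma a=b\)
modulo \(2\). Apply the functor \(\eta=\bar\w\Phi\), on which \(\beta\) acts
naturally. For \(z\in\eta Z\), the tensor \(y=a(z)\) is symmetric, so
\eqref{eq:derivation} gives
\[
 \beta(bz)=b(\beta z)=\gamma(\beta y)
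 =\gamma\bigl((1+c)(\beta\ot1)y\bigr)=0.
\]
Since \(\bar\w\) is faithful on \(\cC_2\), the claim follows.

Put \(Y=\Phi X\), and let \(w\in Y\ot Y\) satisfy \(cw=-w\). Then
\(h_Yw=w\), so \(\gamma(w)=\beta_Y\gamma(w)=0\). Thus \(w=(1-c)v+2v'\) for
some \(v,v'\). Torsion-freeness gives \(cv'=-v'\), and so
\(w=(1-c)(v+v')\). This shows that \(1+c\) embeds \(\Sym^2Y=\Phi(\Sym^2X)\)
in \(Y\ot Y\). As \(\Phi\) is exact, and faithful on \(\cC_2\), the object
\(\Sym^2X\) has no \(2\)-torsion.

For \(n\ge3\) and any \(p\) we argue by induction, as in Drinfeld's Koszul
deformation principle \cite[Chapter~6]{PP}. Let \(J\) be the image of
\(1-c\), and consider the complex
\[
 X^{\ot3}\ot\Sym^{n-3}X\xrightarrow{d_2}J\ot\Sym^{n-2}X
 \xrightarrow{d_1}X\ot\Sym^{n-1}X.
\]
Here \(d_1\) is induced by multiplication, and \(d_2(x\ot y\ot z\ot m)\) is
the sum of \((x\ot y-y\ot x)\ot zm\) over the cyclic permutations of
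\(x,y,z\). The cokernel of \(d_1\) is \(\Sym^nX\).

By the case \(n=2\), we have \(\bar\w J=\bigwedge^2\bar\w X\). The exactness
of the Koszul complex of \(\bar\w X\) shows that our complex is exact in the
middle modulo \(p\). Now suppose that \(px=d_1y\). Then \(y=d_2z+py'\), so
\(px=p\,d_1y'\). By induction, \(X\ot\Sym^{n-1}X\) has no \(p\)-torsion, and
therefore \(x=d_1y'\).
\end{proof}

\subsection{Lifting the fibre functor}
\begin{prop}\label{prp:lift}
There are a fibre functor \(\w_p\) over \(\WW_p(\bar K)\) and a
\(\psi_p\)-semilinear monoidal transformation \(u:\w_p\to\w_p\Phi\), which
reduce modulo \(p\) to \(\bar\w\) and \(f_{\bar\w}\).
\end{prop}
\begin{proof}
Consider framings as in the proof of Theorem~\ref{thm:main}, with two
changes. We take \(n_X=\dim\bar\w X\), and we require \(t_Xs_X\) to be
invertible instead of \(s_Xt_X\). They are represented by the tensor product
\(A_0\) of the algebras
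\[
 \Sym\bigl((X\oplus X^\vee)^{n_X}\bigr)[\det(t_Xs_X)^{-1}]
 \quad\text{and}\quad
 \Sym(X^\vee)/(q^\vee-1)=\varinjlim_n\Sym^nX^\vee.
\]
As an object, \(A_0\) is obtained by filtered colimits from summands of
symmetric algebras of dualisable objects. By Proposition~\ref{prp:sym}, it
has no \(p\)-torsion.

After applying \(\bar\w\), the map \(s_X\) is a split injection between free
modules of the same finite rank, so it is invertible. Hence the cokernel of
the split monomorphism \(s_X\) vanishes modulo \(p\), and so modulo \(p^n\).
Thus \(s_X\) is invertible over each \(A_n=A_0/p^n\), \(n\ge1\). It is also
invertible over \(A=\varprojlim A_n\), because \(-\ot X\) preserves limits.
By Lemma~\ref{lem:fibre}(2), the \(A_n\) and \(A\) are fibre algebras.

Since \(\Gamma\) is exact on \(A_n\)-modules, the ring \(B_n=\Gamma A_n\) is
flat over \(\ZZ/p^n\), and \(B_{n+1}/p^n=B_n\). So
\(B=\Gamma A=\varprojlim B_n\) is torsion-free and \(p\)-adically complete,
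with \(B/p^n=B_n\). It follows that \(A/p^n=A_n\).

The functor \(\w_A\Phi\) is a fibre functor over \(B\), whose \(k\)-algebra
structure is now twisted by \(\psi_p\). Let \(A'\) be its fibre algebra. Its
right adjoint is exact and preserves limits, so
\(A'=\varprojlim A'/p^n\). By Lemma~\ref{lem:fibre}(1), the Frobenius of
\(B_1\) and the isomorphism \eqref{eq:f} give a map \(A_1\to A'/p\), that
is, a framing of \(\w_A\Phi\) modulo \(p\).

This framing lifts to \(B\). Indeed, the maps \(s_X\) and \(t_X\) lift by
projectivity, and \(t_Xs_X\) stays invertible by completeness. To lift a
section of \(q\), lift the corresponding vector and divide it by its image,
which is a unit. We obtain a map \(A_0\to A'\), and by completion a map
\(A\to A'\) lifting \(A_1\to A'/p\). By Lemma~\ref{lem:fibre}(1) again, this
is a lift \(\psi_p\) of Frobenius on \(B\), extending that on \(k\), together
with a semilinear monoidal map \(u:\w_A\to\w_A\Phi\) lifting \(f\). In
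particular, \(B\) is a \(\delta\)-ring over \(k\).

Finally, choose a framing of \(\bar\w\). It gives a map \(B\to\bar K\) along
which \(\w_A\) becomes \(\bar\w\). Since \(\WW_p(\bar K)\) is the cofree
\(\delta\)-ring on \(\bar K\), this map lifts to a map
\(B\to\WW_p(\bar K)\) of \(\delta\)-rings over \(k\). Base change along it
gives \(\w_p\) and \(u\).
\end{proof}

\begin{lemma}\label{lem:exact}
Let \(\w\) be a fibre functor of \(\cC\) over a torsion-free ring \(B\) with
\(B/p\ne0\) for all \(p\in\Sigma\). Then \(\w\) is exact and faithful.
\end{lemma}
\begin{proof}
The algebra \(\w_*B\) is a directed union of torsion-free Noetherian objects
\(M\). For exactness, it suffices to show that each \(M\) is flat. Choose a
resolution \(X_\bullet\to M\) by dualisable objects, and put
\(T_i(N)=H_i(X_\bullet\ot N)\).

The complex \(X_\bullet/p\) resolves \(M/p\), and the tensor product of
\(\cC_p\) is exact. So for \(i>0\) the functor \(T_i\) vanishes on each
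\(\cC_p\), and hence on all Noetherian torsion objects. If \(N\) is
Noetherian and torsion-free, it follows that each \(p\in\Sigma\) is
invertible on \(T_1(N)\). The finitely generated \(k\)-module
\(\End(T_1(N))\) is then zero. So \(T_1\) vanishes on all Noetherian objects,
and \(M\) is flat.

If \(N\ne0\) is Noetherian, the same argument shows that some
\(p\in\Sigma\) is not invertible on \(N\). Then \(N/p\ne0\), since an epic
endomorphism of a Noetherian object is invertible. As \(\w\) is faithful on
\(\cC_p\), we get \(\w N\ne0\).
\end{proof}

\subsection{Recovering the groupoid}
\subsubsection{}\label{pt:compatible}
A \emph{compatible} fibre functor is an exact faithful fibre functor \(\w\)
over a torsion-free \(W\)-ring, with \(\psi_n\)-semilinear monoidal maps
\(u_n:\w\to\w\Phi_n\). We require that \(u_{mn}\) be the composite of \(u_m\)
and \(u_n\), and that each \(u_p\) reduce modulo \(p\) to the map \(f\) of
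\ref{pt:f}.

Let \(\w_A\) and \(\w_{A'}\) be compatible. The ring \(T=\Gamma(A\ot A')\)
represents tensor isomorphisms between their base changes, by
Lemma~\ref{lem:fibre}(1), and it is torsion-free. Let \(g\) be the universal
isomorphism. Transporting \(g\Phi_n\) by \(u_n\) and \(u'_n\) gives an
isomorphism between the base changes along \(\psi_n\). It is classified by
an endomorphism \(\psi_n\) of \(T\).

We have \(\psi_m\psi_n=\psi_{mn}\). Since \eqref{eq:f} is compatible with
isomorphisms of fibre functors, \(\psi_p\) lifts Frobenius. So \(T\) is a
\(W\)-ring, by Example~\ref{ex:witt}. The construction respects composition
of isomorphisms, and hence \(\cG=\Aut^\ot(\w_A)\) is a \(W\)-groupoid.

By construction, \(u_n\) identifies \(\psi_n^*\w_AX\) with \(\w_A\Phi_nX\) as
representations of \(\cG\). By \ref{pt:f}, it identifies \(\gamma\) with the
standard map. So the equivalence \(\w_A:\cC\to\Rep_\cG\) respects the
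Frobenius structures.

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
(1) If \(\cC=\Rep_\cG\), then \(\cC_p\) has a fibre functor \(\eta\) over a
field. The space \(\End(X^{\ot n})/p\) embeds in \(\End((X/p)^{\ot n})\),
whose dimension is at most \((\dim\eta X)^{2n}\). So the growth is moderate.

For the converse we need a compatible fibre functor. In case (\(\delta\)),
Proposition~\ref{prp:lift} and Lemma~\ref{lem:exact} provide one.

In case (\(\Lambda\)), choose \((\w_p,u)\) for every prime \(p\). Each
\(\w_p\) is faithful on dualisable objects. Indeed, a morphism in its kernel
vanishes modulo \(p\), so it is \(p\) times another morphism in the kernel,
and the \(\Hom\) groups are finitely generated and free. Let \(X\) be
dualisable, and let \(r\) be the rank of \(\w_2X\). The antisymmetriser then
vanishes on \(X^{\ot(r+1)}\). Hence all the free modules \(\w_p\Phi_mX\)
have rank at most \(r\).

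By this uniform bound and Lemma~\ref{lem:fibre}(2), the product of the fibre
algebras of the \(\w_p\Phi_m\), over all \(p\) and all \(m\) prime to \(p\),
is a fibre algebra. On dualisable objects, its fibre functor is
\[
 \w X=\prod_p\prod_{p\nmid m}\w_p\Phi_mX
 =\prod_p\bigl\{(x_n)_{n\ge1}:x_n\in\w_p\Phi_nX,\ x_{pn}=u(x_n)\bigr\}.
\]
It is exact and faithful by Lemma~\ref{lem:exact}. Define
\(u_l:\w\to\w\Phi_l\) by \((u_lx)_n=x_{nl}\). These maps are monoidal and
compose as required. Taking \(X=\one\), they give commuting endomorphisms
\(\psi_l\) of the ring \(\w\one\).

Modulo \(p\), only the factors indexed by \(p\) survive. For \(m\) prime to
\(p\), we have there
\[
 (u_px)_m=\bar\w(\gamma_{\Phi_mX})(x_m^{\ot p})
 =\bar\w\Phi_m(\gamma_X)(x_m^{\ot p}).
\]
So \(u_p\) reduces to \(f\). In particular \(\psi_p\) lifts Frobenius, the
ring \(\w\one\) is a \(\Lambda\)-ring, and \(\w\) is compatible.

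\smallskip
(2) Now \(\bar K=K\), so \(\w_p\) is defined over \(k\) and its groupoid is
a group. This proves surjectivity.

An equivalence \(\Rep_G\simeq\Rep_{G'}\) respecting the Frobenius structures
gives two compatible fibre functors over \(k\) on the same category. Let
\(T\) be as in \ref{pt:compatible}. The spectrum of \(T/p\) is a torsor under
\(G_K\). Every torsor under an affine group scheme over an algebraically
closed field has a rational point; this is due to Deligne, see
\cite[Theorem~1.1]{Wib}. A point \(T\to K\) lifts to a \(\delta\)-map
\(T\to\WW_p(K)=k\). This is an isomorphism of the two fibre functors that
commutes with \(u_p\). Conjugation by it is an isomorphism \(G\cong G'\) of
\(\delta\)-groups.
\end{proof}

\begin{example}
The category of super \(k\)-modules is pre-Tannakian of moderate growth. It
does not come from a groupoid, so it has no Frobenius structure. Modulo
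\(2\) it is Tannakian, but the symmetric square of the odd line is \(k/2\).
So the use of \(\Phi\) in Proposition~\ref{prp:sym} is necessary.
\end{example}

\begin{example}\label{ex:delannoy}
A Frobenius structure does not force moderate growth. Let \(k=\WW_p(K)\),
with \(K\) algebraically closed. Consider the category of permutation
modules over \(k\) for the group \(\operatorname{Aut}(\mathbb R,<)\), with
the Euler characteristic as measure \cite{HSS}. Its objects \([Y]\) are
indexed by smooth sets \(Y\) with finitely many orbits, and its morphisms are
invariant matrices.

Modulo \(p\), its Karoubi envelope is the Delannoy category, which is
semisimple \cite{HSS}. By lifting idempotents, the endomorphism rings are
products of matrix rings over \(k\). So the additive presheaves on this
category form a pre-Tannakian category over \(k\).

Let \(\Phi\) apply \(\psi_p\) to the entries of matrices. Let
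\(\gamma:D^p[Y]\subset[Y^p]\to[Y]\) be restriction to the diagonal, modulo
\(p\); it is a monoidal epimorphism. Each \(Y\) has an invariant total order,
so the cyclic group of order \(p\) permutes the non-diagonal orbits of
\(Y^p\) freely. For a matrix \(M\), the difference
\(\gamma M^{\ot p}-\Phi(M)\gamma\) therefore factors through the norm of
this cyclic group, which vanishes on \(D^p[Y]\) modulo \(p\). Hence
\(\gamma\) is natural, and we have a Frobenius structure. But
\(\End([\mathbb R]^{\ot n})\) has rank at least \((2n)!\).
\end{example}

\section{Questions}
\subsection{Neutrality over the integers}
In case (\(\Lambda\)), Theorem~\ref{thm:arith} produces a groupoid over a
large \(\Lambda\)-ring. We have not determined when it can be replaced by a
\(\Lambda\)-group over \(\ZZ\).

\subsection{Other base rings}
The assumption that \(k_0\) is Noetherian enters Theorem~\ref{thm:main}(2)
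only through Lemma~\ref{lem:units}, and we do not know whether the theorem
needs it. One may also ask for a version of Theorem~\ref{thm:arith} for
ramified Witt vectors, which our proof does not cover.

\end{document}
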